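\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=.75in]{geometry}
\usepackage[bookmarks=false]{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\rt}{\mathsf{t}}
\newcommand{\ru}{\mathsf{u}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{note}{Note}[section]
\newtheorem*{convention}{Notational Convention}

\title{Near-collisions of Dyson particles,\\ local equilibrium from arbitrary data,\\ and the smallest gap over time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how close the $N$ particles of Dyson Brownian motion come to colliding during a fixed interval of positive times, for every $\beta\geq 1$ and all bounded initial data with a limiting empirical measure. For $\beta>1$ the smallest gap has order $N^{-(\beta+1)/(\beta-1)}$ and an explicit Weibull limit law. In the critical case $\beta=1$ of real symmetric matrices it is $e^{-N^2Y}$, where $Y$ is asymptotically Fr\'echet with scale equal to half the increase of free entropy. In all cases the near-collisions obey Poisson statistics, with space-time intensity proportional to the $(\beta+2)$th power of the particle density. The proof reduces the problem to a gambler's ruin for one Lyapunov submartingale, whose compensator is computed by a monotone coupling and two exact sum rules.
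\end{abstract}

\tableofcontents

\section{Introduction}

\emph{Dyson Brownian motion} \cite{dyson} with parameter $\beta\geq1$ is the system of ordered particles $\lambda_1\leq\cdots\leq\lambda_N$ solving
\begin{equation}\label{dbm}
d\lambda_i=\sqrt{\frac{2}{\beta N}}\,dB_i+\frac1N\sum_{j\neq i}\frac{dt}{\lambda_i-\lambda_j},\qquad 1\leq i\leq N,
\end{equation}
where the $B_i$ are independent standard Brownian motions. For $\beta=1,2,4$ these are the eigenvalues of a fixed matrix plus a real symmetric, complex Hermitian or quaternionic Hermitian Brownian motion. From any ordered starting point, \eqref{dbm} has a unique strong solution, and almost surely the gaps
$$
\delta_i(t):=\lambda_{i+1}(t)-\lambda_i(t),\qquad 1\leq i<N,
$$
are positive for all $t>0$; see \cite{rs,cl1} and Section 4.3 of \cite{agz}. For $\beta<1$ the particles do collide. We study the quantitative form of this non-collision theorem. Given $0<s<T$, how small is
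\begin{equation}\label{mingap}
\delta_*:=\min_{s\leq t\leq T}\ \min_{1\leq i<N}\delta_i(t)
\end{equation}
when $N$ is large, and when and where is the minimum attained?

Our only assumption is that the initial data are deterministic and satisfy
\begin{equation}\label{initial}
\sup_N\max_i|\lambda_i(0)|<\infty,\qquad \frac1N\sum_i\mathbf{1}_{\{\lambda_i(0)\in\,\cdot\,\}}\to\mu_0\quad\text{weakly}.
\end{equation}
In particular, particles may start at the same point, and $\mu_0$ may be singular. Under \eqref{initial} the empirical measure converges in probability, locally uniformly in $t$, to the free convolution $\mu_t$ of $\mu_0$ with the semicircle law of variance $t$ (Proposition 4.3.10 of \cite{agz}). For $t>0$, the measure $\mu_t$ has a continuous, compactly supported density $\rho_t\leq 1/(\pi\sqrt t)$ \cite{biane}. Its free entropy $\mc E(\mu_t):=\iint\log|x-y|\,\mu_t(dx)\mu_t(dy)$ satisfies Voiculescu's identity \cite{voi}
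\begin{equation}\label{debruijn}
\mc E(\mu_T)-\mc E(\mu_s)=\frac{2\pi^2}{3}\int_s^T\!\!\int_\R\rho_t(x)^3\,dx\,dt .
\end{equation}

\subsection{Goals and motivation}

The paper has two aims:
\begin{enumerate}
\item To find the limit law of \eqref{mingap}, together with the joint statistics of the deepest near-collisions, for every $\beta\geq1$.
\item To establish, from \eqref{initial} alone, a form of local equilibrium that applies to the singular observable giving the rate of near-collisions.
\end{enumerate}

The first aim has a well-studied counterpart at a fixed time. Vinson \cite{vinson} and Ben Arous--Bourgade \cite{bab} showed that the smallest gaps of unitary ensembles have order $N^{-4/3}$ and Poisson statistics. Feng--Wei \cite{fw} obtained the order $N^{-(\beta+2)/(\beta+1)}$ for circular ensembles with integer $\beta$, Feng--Tian--Wei \cite{ftw} treated the GOE, and Bourgade \cite{bourgade} proved universality for Wigner matrices. On whole trajectories, the work we know of either decides whether and how collisions occur \cite{rs,cl1,ahm,as} or gives one-sided bounds. For a fixed number of particles with a wall, Cerenzia \cite{cer} applied a maximal inequality to a logarithmic Lyapunov submartingale and bounded by $O((\log z)^{-2})$ the probability that a gap drops below $z$ during a time window. Mangoubi--Vishnoi \cite{mv} compared gaps with those of the system started at the origin and derived high-probability lower bounds. We use both devices, a submartingale and a gap comparison, and we compute the law of the maximum of the submartingale. We are not aware of an earlier limit law for \eqref{mingap}, or of a conjectured one, for any $\beta\geq1$ or any initial condition.

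As for the second aim, local statistics of \eqref{dbm} are usually identified by coupling two systems through the same noise and using rigidity estimates; see Bourgade--Erd\H{o}s--Yau--Yin \cite{beyy} and Landon--Sosoe--Yau \cite{lsy}. We need only a law of large numbers for space-time averages, but we need it for an unbounded observable and over the entire spectrum. We use the same coupling and show that the two gap sequences become locally ordered, in the manner of Liggett \cite{liggett}; compare also Funaki--Spohn \cite{fs}. Oscillations of the local density are then excluded by \eqref{debruijn} and the equality case of Jensen's inequality. No local law or determinantal formula is used.

\begin{convention}
The parameter $\beta\geq1$ and the times $0<s<T$ are fixed, \eqref{initial} is in force, and $N$ is large. Constants $c,C>0$ do not depend on $N$, on particle indices, or on the time within the window. We write $\|\cdot\|_p$ for the norm of $L^p(\P)$.
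\end{convention}

\subsection{Main results}

\subsubsection{Space-time limit: the depth of a gap}

A small gap moves almost like a Bessel process of dimension $\beta+1$. It is therefore natural to measure it through the scale function
\begin{equation}\label{depth}
\varphi(g):=\int_g^1y^{-\beta}\,dy=
\begin{cases}
\log(1/g),&\text{if }\beta=1\\
(g^{1-\beta}-1)/(\beta-1),&\text{if }\beta>1
\end{cases}.
\end{equation}
We call $\varphi(N\delta_i(t))$ the \emph{depth} of the $i$th gap. For $u\in(0,1)$, define the quantile and the density at that quantile by
$$
\gamma_t(u):=\inf\{x:\mu_t((-\infty,x])\geq u\},\qquad r(t,u):=\rho_t(\gamma_t(u)),
$$
so that $\int_0^1r(t,u)^a\,du=\int_\R\rho_t^{a+1}\,dx$ for $a>0$. Finally, put
\begin{equation}\label{kappa}
\kappa_\beta:=\frac2\beta\,(\pi\beta)^\beta\,\frac{\Gamma(1+\beta/2)^3}{\Gamma(1+\beta)\,\Gamma(1+3\beta/2)}.
\end{equation}
Thus $\kappa_1=\kappa_2=\pi^2/3$ and $\kappa_4=8\pi^4/135$.

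\begin{thm}[Space-Time Limit: Fr\'echet Law]\label{main}
For every continuous $f:[s,T]\times[0,1]\to[0,\infty)$, as $N\to\infty$,
$$
\P\Big(f(t,i/N)\,\varphi(N\delta_i(t))\leq N^2\ \text{ for all } 1\leq i<N,\ s\leq t\leq T\Big)\to e^{-\Lambda(f)},
$$
where
$$
\Lambda(f):=\kappa_\beta\int_s^T\!\!\int_0^1f(t,u)\,r(t,u)^{\beta+1}\,du\,dt .
$$
\end{thm}

The restriction $s>0$ cannot be dropped under \eqref{initial}, which allows initial gaps to vanish. Our proof uses compactness and gives no rate of convergence.

\subsubsection{Smallest gap and Poisson statistics}

Write $\Lambda:=\Lambda(1)=\kappa_\beta\int_s^T\int_\R\rho_t^{\beta+2}\,dx\,dt$, and let $(t_*,i_*)$ attain the minimum in \eqref{mingap}.

\begin{thm}[Smallest Gap: Size, Time and Place]\label{smallest}
Fix $y>0$. If $\beta>1$, then
$$
\P\Big(N^{\frac{\beta+1}{\beta-1}}\,\delta_*>y\Big)\to\exp\big(-(\beta-1)\Lambda\,y^{\beta-1}\big).
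$$
If $\beta=1$, then
$$
\P\Big(\delta_*>e^{-yN^2}\Big)\to\exp\Big(-\frac{\mc E(\mu_T)-\mc E(\mu_s)}{2y}\Big).
$$
In both cases $(t_*,\lambda_{i_*}(t_*))$ converges in law to the density $\kappa_\beta\,\rho_t(x)^{\beta+2}/\Lambda$ on $[s,T]\times\R$, and is asymptotically independent of $N^{-2}\varphi(N\delta_*)$.
\end{thm}

\begin{thm}[Near-Collisions: Poisson Limit]\label{poisson}
Let $Y_i:=N^{-2}\max_{s\leq t\leq T}\varphi(N\delta_i(t))$. The points $(i/N,Y_i)$, $1\leq i<N$, converge in law on $[0,1]\times(0,\infty]$ to a Poisson process with intensity
$$
\ell(u)\,du\,\frac{dy}{y^2},\qquad \ell(u):=\kappa_\beta\int_s^Tr(t,u)^{\beta+1}\,dt .
$$
\end{thm}

For example, start all particles at $0$. Then $e^{-a/2}\lambda(e^a)$, $a\in\R$, is the stationary Ornstein--Uhlenbeck version of \eqref{dbm}, with the semicircle law on $[-2,2]$ as limiting density. Let $\hat\delta_*$ be its smallest gap over $0\leq a\leq S$. Theorem \ref{main} on $[1,e^S]$, with $f$ proportional to $t^{(\beta-1)/2}$, gives
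$$
\P\big(N^3\hat\delta_*>y\big)\to\exp\Big(-\frac{32\,S\,y}{45\pi^2}\Big)\quad\text{(GUE)},\qquad
\P\big(\hat\delta_*>e^{-yN^2}\big)\to\exp\Big(-\frac{S}{4y}\Big)\quad\text{(GOE)}.
$$
At a fixed time the corresponding scales are $N^{-4/3}$ and $N^{-3/2}$.

\section{Gap dynamics and repulsion estimates}

\subsection{Microscopic gap equation and two Lyapunov functions}

Set $x_i(\tau):=N\lambda_i(\tau/N)$ and $g_i:=x_{i+1}-x_i$. The time window becomes $[Ns,NT]$. Keeping the names $B_i$ for the rescaled Brownian motions, we have
\begin{equation}\label{micro}
dx_i=\sqrt{2/\beta}\,dB_i+b_i\,d\tau,\qquad b_i:=\sum_{j\neq i}\frac1{x_i-x_j},
\end{equation}
with generator $\mc L=\beta^{-1}\sum_i\partial_i^2+\sum_ib_i\partial_i$. The gaps solve the closed system
\begin{equation}\label{gapeq}
dg_i=\sqrt{2/\beta}\,(dB_{i+1}-dB_i)+F_i(g)\,d\tau,\qquad F_i:=b_{i+1}-b_i=\frac2{g_i}-g_iw_i,
\end{equation}
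where
$$
w_i:=\sum_{j\neq i,i+1}\frac1{(x_j-x_i)(x_j-x_{i+1})}.
$$
Every term of $w_i$ is positive. Our two observables are
\begin{equation}\label{observables}
\Psi_i:=g_i^{1-\beta}w_i,\qquad \Theta_i:=w_i+2\Big(1-\frac1\beta\Big)\sum_{j\geq i+2}\frac1{(x_j-x_i)^2}.
\end{equation}
Both are nonincreasing in every gap, and they are homogeneous of degrees $-\beta-1$ and $-2$, respectively. The same formulas, with $j$ ranging over $\Z$, define $w_i,\Psi_i,\Theta_i$ for a doubly infinite sequence of gaps.

The observables are the drifts of two Lyapunov functions. First, $\varphi'(g)=-g^{-\beta}$ and $\varphi''(g)=\beta g^{-\beta-1}$, so \eqref{gapeq} gives
\begin{equation}\label{lyap1}
d\varphi(g_i)=-\sqrt{2/\beta}\;g_i^{-\beta}\,(dB_{i+1}-dB_i)+\Psi_i\,d\tau .
\end{equation}
Second, let $\Delta:=\prod_{i<j}(x_j-x_i)$. Since $b=\nabla\log\Delta$ and $\Delta$ is harmonic, we have $\sum_ib_i^2=-\sum_i\partial_i^2\log\Delta=2\sum_{i<j}(x_j-x_i)^{-2}$. Hence
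\begin{equation}\label{logs}
\mc L\log\Delta=2\Big(1-\frac1\beta\Big)\sum_{i<j}\frac1{(x_j-x_i)^2},\qquad
\mc L\log g_i=2\Big(1-\frac1\beta\Big)\frac1{g_i^2}-w_i .
\end{equation}
Removing the nearest-neighbor factors from $\Delta$ leaves
\begin{equation}\label{lyap2}
\mc L\sum_{j\geq i+2}\log(x_j-x_i)=\sum_{i=1}^{N-1}\Theta_i .
\end{equation}

\subsection{Reference systems and a comparison principle}

For $g\in(0,\infty)^{N-1}$, let $D_{ij}(g)$ be the sum of the $g_k$ with $k$ between $i$ and $j$ inclusive. For two such vectors $g,g'$ with difference $v:=g'-g$, define
$$
\mc D(g',g):=\sum_{i\neq j}\frac{v_i^+\,v_j^-}{\big(D_{ij}(g)+D_{ij}(g')\big)^3}.
$$
This quantity vanishes exactly when $g\leq g'$ or $g\geq g'$ coordinatewise.

\begin{lemma}\label{dissipation}
We have $\sum_{i:\,v_i>0}\big(F_i(g')-F_i(g)\big)\leq-\mc D(g',g)$.
\end{lemma}

\begin{proof}
Write $F_i(g')-F_i(g)=\sum_ja_{ij}v_j$, where $a_{ij}:=\int_0^1(\partial F_i/\partial g_j)(g+\theta v)\,d\theta$.

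Let $j>i$. Every term of $w_i$ is nonincreasing in $g_j$. The term of particle $j+1$ is $1/(PQ)$ with $P=D_{ij}$ and $Q=P-g_i\leq P$, and its derivative in $g_j$ is $-(PQ^2)^{-1}-(P^2Q)^{-1}\leq-2P^{-3}$. Thus $\partial F_i/\partial g_j\geq2g_i/D_{ij}^3$, and the case $j<i$ is symmetric. Integrating in $\theta$,
$$
a_{ij}\geq\frac{g_i+g_i'}{(D_{ij}(g)+D_{ij}(g'))^3}\geq\frac{v_i^+}{(D_{ij}(g)+D_{ij}(g'))^3},\qquad i\neq j .
$$
Next, $\sum_iF_i=b_N-b_1=\sum_{j<N}(x_N-x_j)^{-1}+\sum_{j>1}(x_j-x_1)^{-1}$ is nonincreasing in every gap, so $\sum_ia_{ij}\leq0$ for each $j$.

Let $J:=\{i:v_i>0\}$. For $j\in J$ the two facts give $\sum_{i\in J}a_{ij}\leq0$. Therefore
$$
\sum_{i\in J}\sum_ja_{ij}v_j\leq-\sum_{i\in J}\sum_{j\notin J}a_{ij}v_j^-\leq-\mc D(g',g).\qedhere
$$
\end{proof}

\begin{definition}\label{reference}
A \emph{reference system} is one of the following.
\begin{enumerate}
\item A solution of \eqref{micro} with at least $N$ particles, all started at $0$, in which $N$ consecutive particles are driven by $B_1,\ldots,B_N$ and the others by further independent Brownian motions.
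\item The \emph{periodic system of mean gap $m>0$}. With $L:=Nm$, it consists of particles $(y_i)_{i\in\Z}$ satisfying $y_{i+N}=y_i+L$ and
$$
dy_i=\sqrt{2/\beta}\,dB_i+\frac\pi L\sum_{\substack{1\leq j\leq N\\ j\neq i}}\cot\frac{\pi(y_i-y_j)}L\,d\tau,\qquad1\leq i\leq N .
$$
Its gaps are denoted $g^m_i$. They start, independently of the noise, from the circular $\beta$-ensemble, whose density on the simplex $\{g_i>0,\ \sum_{i=1}^Ng_i=L\}$ is proportional to
\begin{equation}\label{circular}
\prod_{1\leq i<j\leq N}\sin^\beta\frac{\pi(y_j-y_i)}L .
\end{equation}
\end{enumerate}
In either case, $g'=(g'_1,\ldots,g'_{N-1})$ denotes the gaps between the $N$ consecutive particles driven by $B_1,\ldots,B_N$.
\end{definition}

We use the following standard facts. The periodic system has a strong solution without collisions, and its gap vector is stationary \cite{dyson,cl2}. The law \eqref{circular} is invariant under cyclic shifts of the gaps. A system of the first kind has at time $\tau$ the law of the Gaussian $\beta$-ensemble, with density proportional to $\Delta(x)^\beta e^{-\beta|x|^2/4\tau}$ on ordered configurations \cite{forrester}.

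\begin{proposition}\label{comparison}
For any solution of \eqref{micro}, any reference system, and any $\tau\geq0$,
$$
\sum_{i<N}\big(g'_i(\tau)-g_i(\tau)\big)^++\int_0^\tau\mc D(g',g)\,d\tau'\leq\sum_{i<N}g'_i(0).
$$
In particular, $g\geq g'$ at all times for a reference system of the first kind, and $\int_0^\infty\mc D(g',g)\,d\tau\leq Nm$ for the periodic system of mean gap $m$.
\end{proposition}

\begin{proof}
The gaps of a reference system satisfy \eqref{gapeq} with $w_i$ summed over all its particles. In the periodic case this follows from the partial fraction expansion of the cotangent. The additional particles contribute positive terms to $w_i$, so the drift of $g'_i$ is at most $F_i(g')$.

The noises cancel in $v=g'-g$, which is therefore continuous on $[0,\infty)$ and $C^1$ on $(0,\infty)$. For almost every $\tau$, Lemma \ref{dissipation} gives
$$
\frac d{d\tau}\sum_iv_i^+=\sum_{i:\,v_i>0}\dot v_i\leq-\mc D(g',g).
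$$
Integrate and use $v_i^+(0)\leq g_i'(0)$.
\end{proof}

For equal numbers of particles, the domination $g\geq g'$ is the gap comparison used in \cite{mv}.

\subsection{Negative moments from log-concavity}

\begin{lemma}\label{logconcave}
Let $Y>0$ have density $y^\alpha h(y)$, where $\alpha\geq0$ and $h$ is log-concave. For $0<q<\alpha+1$, we have $\E Y^{-q}\leq C_{\alpha,q}(\E Y)^{-q}$.
\end{lemma}

\begin{proof}
Scale so that $\E Y=1$. The law of $Y$ is log-concave, so $\P(Y\geq1)\geq1/e$ by Gr\"unbaum's inequality. With Markov's inequality, $\P(1\leq Y\leq6)\geq1/e-1/6>1/5$. Hence $h(y_1)\geq c:=6^{-\alpha}/25$ for some $y_1\in[1,6]$.

Suppose $h(y_0)=H\geq c$ for some $y_0\leq1/2$. Each $y\in[5/8,3/4]$ is a convex combination of $y_0$ and $y_1$ with weight at least $1/4$ on $y_0$, so $h(y)\geq c(H/c)^{1/4}$. As the total mass is $1$, this forces $H\leq C_\alpha$. Thus $\E Y^{-q}\leq C_\alpha\int_0^{1/2}y^{\alpha-q}\,dy+2^q$.
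\end{proof}

\begin{proposition}\label{moments}
The following bounds hold for \eqref{micro} at times $\tau\in[Ns,NT]$. They also hold for each periodic system, with constants depending on $m$.
\begin{enumerate}
\item $\E g_i^{-q}\leq C_q$ for $0<q<\beta+1$, and $\E(g_i+g_{i+1})^{-q}\leq C_q$ for $0<q<2\beta+1$.
\item There is $p=p(\beta)>1$ such that $\|\Psi_i\|_p+\|\Theta_i\|_p\leq C$. The terms with $|j-i|>K$ in $\Psi_i$ and $\Theta_i$ have total $L^p$ norm at most $C/K$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition \ref{comparison}, it suffices to prove the first part for the periodic system and for $N$ particles started at $0$.

We first show that $\E g_i\geq c$. In the periodic system $\E g_i=m$. For $N$ particles started at $0$, compare with $2N$ particles $\tilde x$ started at $0$. Placing the block of $N$ consecutive particles in each possible position gives $\E g_i\geq\E\tilde g_{i+k}$ for $0\leq k\leq N$. Averaging over $k$,
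$$
\E g_i\geq\frac{\E(\tilde x_{i+N+1}-\tilde x_i)}{N+1}.
$$
The law of $\tilde x(\tau)/\sqrt{2N\tau}$ does not depend on $\tau$, and its empirical measure tends to the semicircle law, whose density is at most $1/\pi$. So with probability tending to $1$, every interval containing half of the $\tilde x_j(\tau)$ has length at least $\sqrt{2N\tau}\geq N\sqrt{2s}$. This proves $\E g_i\geq c$.

Both densities are products of log-concave factors on a convex set, and $(\sin y)/y$ is log-concave on $(0,\pi)$. Each density therefore stays log-concave after division by $g_i^\beta$. It also stays log-concave after division by $(g_i+g_{i+1})^{2\beta}$, because
$$
g_i\,g_{i+1}\,(g_i+g_{i+1})=(g_i+g_{i+1})^2\cdot\frac{g_i\,g_{i+1}}{g_i+g_{i+1}}
$$
and the last fraction is positive and concave. Marginals of log-concave functions are log-concave (Pr\'ekopa's theorem; see \cite{bl}). Hence Lemma \ref{logconcave} applies to $g_i$ with $\alpha=\beta$ and to $g_i+g_{i+1}$ with $\alpha=2\beta$. This proves the first part.

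For positive numbers, $(a_1+\cdots+a_n)^{-1}\leq n^{-2}\sum_la_l^{-1}$. Applying this to single gaps, and then to disjoint pairs of gaps, gives
\begin{equation}\label{distances}
\big\|(x_{i+k}-x_i)^{-1}\big\|_q\leq\frac{C_q}k\qquad\text{if } k\geq1,\ 1\leq q<\beta+1,\quad\text{or if } k\geq2,\ 1\leq q<2\beta+1 .
\end{equation}
Choose $p$ with
$$
\frac{\beta-1}{\beta+1}+\frac1{\beta+1}+\frac1{2\beta+1}<\frac1p<1 .
$$
In each term of $w_i$, one of the two distances spans at least two gaps. By H\"older's inequality and \eqref{distances}, the $j$th term of $\Psi_i$ has $L^p$ norm at most $C|j-i|^{-2}$, and so do the $j$th terms of $\Theta_i$. Summing over $j$ proves the second part.
\end{proof}

\section{Local equilibrium from arbitrary initial data}

The purpose of this section is the following law of large numbers for the drift in \eqref{lyap1}.

\begin{proposition}\label{lln}
For every continuous $f\geq0$ on $[s,T]\times[0,1]$,
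$$
\frac1N\int_s^T\sum_{i<N}f(t,i/N)\,\Psi_i(Nt)\,dt\to\Lambda(f)\qquad\text{in }L^1(\P).
$$
\end{proposition}

\subsection{The system seen from a typical gap}

Run \eqref{micro} together with the periodic systems of all rational mean gaps $m>0$. Independently, choose $(\rt,I)$ uniformly from $[s,T]\times\{1,\ldots,N-1\}$, and consider
\begin{equation}\label{seen}
\Big(\rt,\ I/N,\ \big(g_{I+k}(N\rt)\big)_{k\in\Z},\ \big(g^m_{I+k}(N\rt)\big)_{k\in\Z,\,m}\Big).
\end{equation}
For indices outside $\{1,\ldots,N-1\}$ we set $g_i=1$ and $\Psi_i=\Theta_i=0$ in the finite system.

By It\^o's formula, $N^{-1}\sum_i\lambda_i(t)^2$ is a nonnegative submartingale with bounded constant drift. Consequently
\begin{equation}\label{second}
\E\,\frac1N\sum_i\lambda_i(t)^2\leq C,\qquad \E\,\lambda_{\lceil Nu\rceil}(t)^2\leq\frac C{u(1-u)},\qquad t\leq T,\ 0<u<1 .
\end{equation}
The second bound controls the mean of $g_I$ when $I/N$ stays away from $0$ and $1$, and Proposition \ref{moments} controls $1/g_I$. So \eqref{seen} is tight, with every gap taking values in $(0,\infty)$.

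It suffices to prove Proposition \ref{lln} along any subsequence on which \eqref{seen} converges in law. Fix such a subsequence for the rest of this section, and denote the limit by
$$
\big(\rt,\ \ru,\ G,\ (G^m)_m\big).
$$
The pair $(\rt,\ru)$ is uniform on $[s,T]\times[0,1]$. The joint law is invariant under shifting all the sequences by one index while keeping $(\rt,\ru)$ fixed. Also, $G^m$ has the law of $mG^1$.

When truncated to $|j-i|\leq K$, the observables \eqref{observables} are continuous functions of finitely many gaps. The bounds of Proposition \ref{moments} pass to the limit by Fatou's lemma. It follows that $\Psi_{I+k}(N\rt)$ and $\Theta_{I+k}(N\rt)$ converge in law to $\Psi_k(G)$ and $\Theta_k(G)$, jointly with \eqref{seen}, and are uniformly integrable. The same holds for the periodic systems.

\begin{lemma}\label{ergodic}
The sequence $G^m$ is ergodic, and
$$
\E G^m_0=m,\qquad\E\,\Theta_0(G^m)=\frac{\pi^2}{3m^2},\qquad\E\,\Psi_0(G^m)=\frac{\kappa_\beta}{m^{\beta+1}}.
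$$
\end{lemma}

\begin{proof}
By scaling, take $m=1$. The gap $g^1_i$ is log-concave with mean $1$, hence bounded in $L^2$, and so $\E G^1_0=1$. The other two means follow from Proposition \ref{sumrules} in the appendix.

Write \eqref{circular} as $e^{-U}$. Keeping only the $N$ cyclically adjacent pairs and using $\sin y\leq y$, we see that the Hessian of $U$ dominates the quadratic form $\beta\sum_{i=1}^Ng_i^{-2}\,dg_i^2$ on the simplex. The Brascamp--Lieb inequality $\mathrm{Var}\,H\leq\E\langle(U'')^{-1}\nabla H,\nabla H\rangle$ of \cite{bl} then gives
$$
\mathrm{Var}\,H\leq\frac1\beta\,\E\sum_{i=1}^N\Big(g_i\frac{\partial H}{\partial g_i}\Big)^2 .
$$
Take $H=K^{-1}\sum_{k<K}\psi(g_{k+1},\ldots,g_{k+l})$ with $\psi\in C_c^1((0,\infty)^l)$. Then $\mathrm{Var}\,H\leq C_\psi/K$ for all large $N$, and this bound passes to $G^1$. Such functions $\psi$ and their shifts span a dense subspace of $L^2$, so $G^1$ is ergodic.
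\end{proof}

\subsection{Ordering against the periodic systems}

Let $M$, $\overline\Theta$ and $\overline\Psi$ be the almost sure limits of the averages over $0\leq k<K$ of $G_k$, $\Theta_k(G)$ and $\Psi_k(G)$. By the ergodic theorem, they are the conditional expectations of $G_0$, $\Theta_0(G)$ and $\Psi_0(G)$ given the shift-invariant $\sigma$-field, with respect to which $(\rt,\ru)$ is measurable. In particular $M\in(0,\infty]$.

\begin{lemma}\label{mixture}
Almost surely, $\overline\Theta=\frac{\pi^2}3M^{-2}$ and $\overline\Psi=\kappa_\beta M^{-\beta-1}$.
\end{lemma}

\begin{proof}
Fix $m$ and integers $k\neq l$. By Proposition \ref{comparison}, the integral of $\mc D$ over $[Ns,NT]$ is at most $Nm$. Averaging over $\rt$ and $I$ divides this by $N(N-1)(T-s)$. So the $(I+k,I+l)$ term of $\mc D$ at time $N\rt$ has expectation $O(1/N)$. In the limit,
$$
(G^m_k-G_k)^+\,(G^m_l-G_l)^-=0\qquad\text{almost surely}.
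$$
Thus, almost surely, for every rational $m$ either $G\leq G^m$ or $G\geq G^m$ coordinatewise.

By Lemma \ref{ergodic}, the average of $G^m$ is $m$. Hence $G\leq G^m$ on $\{M<m\}$ and $G\geq G^m$ on $\{M>m\}$. Since $\Psi_k$ is nonincreasing in every gap, Lemma \ref{ergodic} gives $\overline\Psi\geq\kappa_\beta m^{-\beta-1}$ on the first event and $\overline\Psi\leq\kappa_\beta m^{-\beta-1}$ on the second. Let $m$ tend to $M$. The same argument applies to $\overline\Theta$.
\end{proof}

\subsection{Free entropy and identification of the mean gap}

\begin{lemma}\label{meangap}
Almost surely, $M=1/r(\rt,\ru)$.
\end{lemma}

\begin{proof}
We bound the conditional mean of $M$ from above, and then compute $\E M^{-2}$ exactly.

For $0<u_1<u_2<1$, the sum of the $g_i(Nt)$ with $u_1<i/N<u_2$ is at most $N(\lambda_{\lceil Nu_2\rceil}(t)-\lambda_{\lceil Nu_1\rceil}(t))$. Convergence of the empirical measure, the bound \eqref{second} and Fatou's lemma give, for every interval $J\subset[s,T]$,
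$$
\int_J\int_{u_1}^{u_2}\E[G_0\mid\rt=t,\ru=u]\,du\,dt\leq\int_J\big(\gamma_t(u_2+)-\gamma_t(u_1)\big)\,dt .
$$
Differentiate first in $t$, for rational $u_1,u_2$, and then in $u$. For each $t$ we have $r(t,u)>0$ for almost every $u$, and there $\partial_u\gamma_t(u)=1/r(t,u)$ by continuity of $\rho_t$. We obtain
\begin{equation}\label{upper}
\E[M\mid\rt,\ru]=\E[G_0\mid\rt,\ru]\leq1/r(\rt,\ru).
\end{equation}

Next let $W(t):=\sum_{j\geq i+2}\log(\lambda_j(t)-\lambda_i(t))$. By \eqref{distances} with $q=2<2\beta+1$, the local martingale part of $W$ is a square-integrable martingale on $[s,T]$. So \eqref{lyap2} yields
$$
\E W(T)-\E W(s)=N(N-1)(T-s)\,\E\,\Theta_I(N\rt).
$$
Fix $t\in\{s,T\}$ and choose a pair $j\geq i+2$ uniformly. Then $\lambda_j(t)-\lambda_i(t)$ converges in law to the distance between two independent samples of $\mu_t$. Its second moment is bounded by \eqref{second}. Its moment of order $-1/2$ is bounded too, since \eqref{distances} gives $\E(\lambda_{i+k}-\lambda_i)^{-1/2}\leq C\sqrt{N/k}$. Its logarithm is therefore uniformly integrable, and $N^{-2}\E W(t)\to\mc E(\mu_t)/2$. With Lemma \ref{mixture} and \eqref{debruijn},
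$$
\frac{\pi^2}3\,\E M^{-2}=\E\,\Theta_0(G)=\frac{\mc E(\mu_T)-\mc E(\mu_s)}{2(T-s)}=\frac{\pi^2}3\,\E\,r(\rt,\ru)^2 .
$$
On the other hand, Jensen's inequality and \eqref{upper} give
$$
\E[M^{-2}\mid\rt,\ru]\geq\E[M\mid\rt,\ru]^{-2}\geq r(\rt,\ru)^2 .
$$
Both inequalities must be equalities almost surely. Strict convexity of $y\mapsto y^{-2}$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lln}]
Fix $K\geq1$ and a continuous function $R$ on $[s,T]\times[0,1]$. Since $f$ is uniformly continuous and $\E\Psi_i\leq C$, replacing $\Psi_i$ by $K^{-1}\sum_{k<K}\Psi_{i+k}$ changes the left side by $o(1)$ in $L^1$. Replacing this average by $R(t,i/N)$ costs at most
$$
(T-s)\,\|f\|_\infty\ \E\Big|\frac1K\sum_{k<K}\Psi_{I+k}(N\rt)-R(\rt,I/N)\Big|
$$
in $L^1$, and leaves a Riemann sum for $\iint fR\,du\,dt$. Let $N\to\infty$ and then $K\to\infty$. By uniform integrability, the ergodic theorem, and Lemmas \ref{mixture} and \ref{meangap}, the expectation tends to
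$$
\E\big|\kappa_\beta\,r(\rt,\ru)^{\beta+1}-R(\rt,\ru)\big|.
$$
Finally let $R$ tend to the bounded function $\kappa_\beta r^{\beta+1}$ in $L^1(dt\,du)$.
\end{proof}

\section{Asymptotic analysis of near-collisions}

\subsection{A gambler's ruin lemma}

On the scale $N^2$, the sum of all depths is nearly zero at most times, while its compensator grows at a rate of order one. It therefore resembles a martingale reflected at $0$ in the sense of Skorokhod, with the compensator in the role of local time. The first half of the next proof is an approximate version of the classical computation for such processes \cite{ay,nik}. The second half shows that a large sum is carried by a single term.

\begin{lemma}\label{ruin}
For each $N$, let $(z_i)$ be finitely many nonnegative continuous semimartingales on $[s,T]$, with
$$
z_i=z_i(s)+M_i+A_i+R_i .
$$
Here $M_i,A_i,R_i$ are continuous, adapted and zero at time $s$, the $M_i$ are local martingales, the $A_i$ are nondecreasing, and the $R_i$ have finite variation. Assume that $\langle M_i,M_j\rangle$ is nonincreasing for $i\neq j$. Put $X:=\sum_iz_i$, $A:=\sum_iA_i$ and $V(t):=\sum_i\int_s^t|dR_i|$. Suppose that, in probability,
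$$
X(s)+X(T)+V(T)+\int_s^T(X\wedge1)\,dA\to0,\qquad A(T)\to\Lambda_0,
$$
for a constant $\Lambda_0\geq0$. Then for every $a>0$,
$$
\P\Big(\max_{s\leq t\leq T}\max_iz_i(t)\leq a\Big)\to e^{-\Lambda_0/a}.
$$
\end{lemma}

\begin{proof}
Fix $a>0$. We may assume $X(s)<a$, by replacing all processes with $0$ on the complementary event, whose probability tends to $0$. Choose $\epsilon_N\downarrow0$ so slowly that $V(T)+\int_s^T(X\wedge a)\,dA<\epsilon_N$ with probability tending to $1$. Let $\zeta$ be the minimum of $T$ and the first time $t$ at which
$$
X(t)=a,\qquad\text{or}\qquad A(t)=\Lambda_0+1,\qquad\text{or}\qquad V(t)+\int_s^t(X\wedge a)\,dA=\epsilon_N .
$$
With probability tending to $1$, the last two conditions are never met.

The process $Z:=(1-X/a)e^{A/a}$ satisfies
$$
dZ=-\frac1a\,e^{A/a}\Big(\sum_idM_i+\sum_idR_i+\frac Xa\,dA\Big).
$$
Up to time $\zeta$, the process $Z$ is bounded uniformly in $N$, and its finite variation part is $O(\epsilon_N)$. Its stopped local martingale part is thus bounded, so $\E Z(\zeta)=\E Z(s)+o(1)\to1$. Also, $Z(\zeta)-e^{\Lambda_0/a}\,\mathbf 1_{\{\max X<a\}}\to0$ in probability. Hence
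\begin{equation}\label{sumlaw}
\P\Big(\max_{[s,T]}X<a\Big)\to e^{-\Lambda_0/a}.
\end{equation}
Since $z_i\leq X$, this proves the lower bound in the lemma.

For the upper bound, let $Q:=\sum_{i\neq j}z_iz_j$. The cross-variations are nonincreasing, so
$$
dQ\leq2\sum_j(X-z_j)\,dM_j+2X\,(dA+dV).
$$
Up to time $\zeta$, the process $Q\geq0$ is therefore dominated by a nonnegative local martingale started from $X(s)^2+2(1+a)\epsilon_N$. This starting value is bounded and tends to $0$ in probability. By the maximal inequality, $\max_{[s,\zeta]}Q\to0$ in probability. Moreover,
$$
Q=X^2-\sum_iz_i^2\geq X\,\big(X-\max_iz_i\big),
$$
so $X(\zeta)=a$ implies $\max_iz_i(\zeta)\geq a-Q(\zeta)/a$. For $0<a'<a$, we conclude from \eqref{sumlaw} that
$$
\limsup_{N\to\infty}\P\Big(\max_t\max_iz_i(t)\leq a'\Big)\leq e^{-\Lambda_0/a}.
$$
Let $a\downarrow a'$.
\end{proof}

\subsection{Space-time limit: Fr\'echet law}

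\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $f$ is $C^1$. Let $\sigma:=\inf\{t\geq s:\lambda_N(t)-\lambda_1(t)\geq N\}$. Doob's inequality for $\sum_i\lambda_i^2$ and \eqref{second} give $\P(\sigma\leq T)=O(1/N)$. Define
\begin{equation}\label{zi}
z_i(t):=N^{-2}f(t,i/N)\,\big(\varphi(g_i(Nt))+2\log N\big),
\end{equation}
stopped at $\sigma$, and replaced by $0$ on $\{\sigma=s\}$. These processes are nonnegative, because $\varphi(g)\geq-\log g$ and $g_i\leq N^2$ before $\sigma$. By \eqref{lyap1}, they decompose as in Lemma \ref{ruin}, where for $t<\sigma$
$$
dA_i=N^{-1}f(t,i/N)\,\Psi_i(Nt)\,dt,\qquad
dR_i=N^{-2}\,\partial_tf(t,i/N)\,\big(\varphi(g_i(Nt))+2\log N\big)\,dt .
$$
We check the hypotheses of the lemma.

The local martingale $M_i$ is the integral of a nonpositive process against $B_{i+1}-B_i$. So $\langle M_i,M_j\rangle$ is nonincreasing for $|i-j|=1$ and zero for $|i-j|\geq2$.

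Since $\varphi(g)\leq g^{-\beta}$, Proposition \ref{moments} gives $\E\,\varphi(g_i)^+\leq C$. Therefore
\begin{equation}\label{small}
\sup_{s\leq t\leq T}\E\big[X(t)\mathbf 1_{\{t<\sigma\}}\big]+\E V(T)\leq\frac{C\log N}N .
\end{equation}
In particular $X(s)$, $X(T)$ and $V(T)$ tend to $0$ in probability.

By Proposition \ref{moments}, $\|dA/dt\|_p\leq C$. H\"older's inequality and \eqref{small} then give
$$
\E\int_s^T(X\wedge1)\,dA\leq C\Big(\frac{\log N}N\Big)^{1-1/p}\to0 .
$$
Finally, $A(T)\to\Lambda(f)$ in probability by Proposition \ref{lln}.

Lemma \ref{ruin} now applies. Its limit is continuous in $a$, so the term $2N^{-2}f\log N$ in \eqref{zi} may be removed. Taking $a=1$ proves the theorem for $f\in C^1$.

The event in the theorem shrinks as $f$ increases. The conclusion therefore extends to every $f\geq0$ that lies between two nonnegative $C^1$ functions with arbitrarily close integrals. This includes all continuous $f\geq0$, and also all nonnegative step functions on finitely many rectangles.
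\end{proof}

\subsection{Smallest gap and Poisson limit}

Partition $[s,T]\times[0,1]$ into rectangles $S_1,\ldots,S_n$, and let $Y(S_k)$ be the supremum of $N^{-2}\varphi(N\delta_i(t))^+$ over $(t,i/N)\in S_k$. The step function $f=\sum_ka_k^{-1}\mathbf 1_{S_k}$ gives
\begin{equation}\label{blocks}
\P\big(Y(S_k)\leq a_k,\ 1\leq k\leq n\big)\to\prod_{k=1}^ne^{-\Lambda_k/a_k},\qquad\Lambda_k:=\Lambda(\mathbf 1_{S_k}).
\end{equation}
That is, the $Y(S_k)$ converge to independent Fr\'echet variables with scales $\Lambda_k$.

\begin{proof}[Proof of Theorem \ref{smallest}]
The case $n=1$ of \eqref{blocks} reads $\P(\varphi(N\delta_*)\leq aN^2)\to e^{-\Lambda/a}$, and the limit is continuous in $a$. For $\beta>1$, take $a=y^{1-\beta}/(\beta-1)$ and use \eqref{depth}. For $\beta=1$, take $a=y$ and note that $\kappa_1=\pi^2/3$ and \eqref{debruijn} give $\Lambda=(\mc E(\mu_T)-\mc E(\mu_s))/2$.

The reciprocals of independent Fr\'echet variables with scales $\Lambda_k$ are exponential with rates $\Lambda_k$. So the largest is unique, and it is the $k$th with probability $\Lambda_k/\Lambda$, independently of its value. As the partition is arbitrary, $(t_*,i_*/N)$ converges to the density $\kappa_\beta r^{\beta+1}/\Lambda$, and is asymptotically independent of the maximal depth.

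Under this density, almost every $(t,u)$ satisfies $\gamma_t(u)=\gamma_t(u+)$. At such a point the quantile is jointly continuous in the measure and the level. The empirical measures converge uniformly on $[s,T]$ to the continuous path $(\mu_t)$. By the continuous mapping theorem, the limit law of $(t_*,\lambda_{i_*}(t_*))$ is the image of the above density under $(t,u)\mapsto(t,\gamma_t(u))$, which is $\kappa_\beta\rho_t(x)^{\beta+2}/\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poisson}]
Split $[0,1]$ into $n$ equal intervals $J_k$ and take $S_k=[s,T]\times J_k$. Then $\Lambda_k=\int_{J_k}\ell\leq C/n$. Keep only the highest point $(i/N,Y_i)$ over each $J_k$, and move it horizontally to the midpoint of $J_k$. By \eqref{blocks} and the Poisson limit theorem for independent rare events, the resulting process converges to the asserted Poisson process as $N\to\infty$ and then $n\to\infty$.

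It remains to show that, for fixed $a>0$, it is unlikely that a point above height $a$ was discarded. With $f\equiv1$, the process \eqref{zi} is a nonnegative local submartingale. Stopping it when it reaches $a$ gives
$$
a\,\P(Y_i>a,\ \sigma>T)\leq\E z_i(s)+\E A_i(T).
$$
Sum over $i$ and use \eqref{small} and Proposition \ref{lln}. On $\{\sigma>T\}$, the expected number of points above $a$ is at most $\Lambda/a+o(1)$. By \eqref{blocks}, the expected number of retained points above $a$ on that event tends to $\sum_k(1-e^{-\Lambda_k/a})$. So the probability that some point above $a$ was discarded is at most
$$
\sum_{k=1}^n\Big(\frac{\Lambda_k}a-1+e^{-\Lambda_k/a}\Big)+o(1)\leq\frac C{na^2}+o(1).\qedhere
$$
\end{proof}

\appendix

\section{Two sum rules for the circular ensemble}

Here we compute the two means used in Lemma \ref{ergodic}. Write $\Gamma_j:=\Gamma(1+j\beta/2)$. We need the Morris integral (Chapter 4 of \cite{forrester}): for $a\geq0$ and independent uniform points $\omega_1,\ldots,\omega_n$ on the unit circle,
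\begin{equation}\label{morris}
\mc M_n(a):=\E\prod_{k}|1-\omega_k|^{2a}\prod_{j<k}|\omega_j-\omega_k|^\beta
=\prod_{j=0}^{n-1}\frac{\Gamma(1+2a+j\beta/2)\,\Gamma_{j+1}}{\Gamma(1+a+j\beta/2)^2\,\Gamma_1}.
\end{equation}
The same integral produces the constant in the fixed-time theorem of \cite{fw}.

\begin{proposition}\label{sumrules}
For the periodic system of mean gap $1$ with $N\geq4$,
$$
\E\,\Theta_i=\frac{\pi^2}3\Big(1-\frac1{\beta N^2}\Big),\qquad
\E\,\Psi_i=\frac2\beta\cdot\frac{N-1}N\Big(\frac{2\pi}N\Big)^\beta\frac{\Gamma_{N+1}}{\Gamma_{N-1}}\cdot\frac{\Gamma_1^3}{\Gamma_2\Gamma_3}.
$$
In particular, $\E\,\Theta_i\to\pi^2/3$ and $\E\,\Psi_i\to\kappa_\beta$.
\end{proposition}

\begin{proof}
Let $H:=\sum_{1\leq i<j\leq N}\log\sin(\pi(y_j-y_i)/N)$. The generator of the periodic system is $\mc L=\beta^{-1}\sum_i\partial_i^2+\nabla H\cdot\nabla$. The partial fraction expansion of $\sin^{-2}$ gives
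$$
\Sigma:=-\sum_i\partial_i^2H=\sum_{\substack{1\leq i,j\leq N\\ i\neq j}}\frac{(\pi/N)^2}{\sin^2(\pi(y_j-y_i)/N)}
=2\sum_{i=1}^N\ \sum_{j\in\Z,\,j>i}\frac1{(y_j-y_i)^2}-\frac{\pi^2}{3N}.
$$
We have $\cot^2=\sin^{-2}-1$, and $\cot a\cot b+\cot b\cot c+\cot c\cot a=1$ when $a+b+c=0$. Hence
$$
|\nabla H|^2=\Sigma-\frac{\pi^2}{N^2}\Big(N(N-1)+\frac{N(N-1)(N-2)}3\Big)=\Sigma-\frac{\pi^2(N^2-1)}{3N}.
$$
The second identity in \eqref{logs} remains valid, so
$$
\mc L\Big(H-\sum_{i=1}^N\log g_i\Big)=\sum_{i=1}^N\Theta_i-\frac{\pi^2}{3N}\Big(N^2-\frac1\beta\Big).
$$
The function $H-\sum_i\log g_i$ is integrable. Its nearest-neighbor singularities cancel, so its gradient is bounded by a multiple, depending on $N$, of $\sum_i(g_i+g_{i+1})^{-1}$. This is square integrable by Proposition \ref{moments}. By stationarity the right side has mean zero, and cyclic symmetry gives the first formula.

For the second formula, let $P$ be the normalized density \eqref{circular} with respect to $dg_1\cdots dg_{N-1}$, and put $h:=P/g_1^\beta$. Let $\partial:=\partial/\partial y_2-\partial/\partial y_1$. This direction increases $g_1$ at rate $2$ and decreases $g_2$ and $g_N$ at rate $1$. Since $\partial\log P=\beta\,\partial H=\beta(2/g_1-g_1w_1)$, we have
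$$
\partial h=-\beta\,\Psi_1P .
$$
Every line in this direction enters the simplex through the face $\{g_1=0\}$ and leaves it through $\{g_2=0\}$ or $\{g_N=0\}$, where $h$ vanishes. Integrating along these lines gives $\beta\,\E\Psi_1=2\int_{\{g_1=0\}}h$. To evaluate the last integral, place $y_1$ at $0$ and remove the ordering of the other particles:
$$
\int_{\{g_1=0\}}h=\Big(\frac{2\pi}N\Big)^\beta\,\frac{N^{N-2}\mc M_{N-2}(\beta)/(N-2)!}{N^{N-1}\mc M_N(0)/(N-1)!}.
$$
The products \eqref{morris} telescope:
$$
\mc M_N(0)=\frac{\Gamma_N}{\Gamma_1^N},\qquad
\mc M_{N-2}(\beta)=\prod_{j=0}^{N-3}\frac{\Gamma_{j+4}\,\Gamma_{j+1}}{\Gamma_{j+2}^2\,\Gamma_1}
=\frac{\Gamma_N\,\Gamma_{N+1}}{\Gamma_2\,\Gamma_3\,\Gamma_{N-1}\,\Gamma_1^{N-3}}.
$$
This is the second formula. Its limit is \eqref{kappa}, because $\Gamma_{N+1}/\Gamma_{N-1}\sim(N\beta/2)^\beta$.
\end{proof}

\begin{note}
For $\beta=1$ we have $\Psi_i=\Theta_i=w_i$, and both formulas reduce to $\frac{\pi^2}3(1-N^{-2})$. This coincidence is the reason that the free entropy itself governs the smallest gap of real symmetric matrices.
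\end{note}

\end{document}
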